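# Conformal Risk Control without Monotonicity: Finite-Sample Validity and Sharp Optimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conformal risk control tunes a black-box predictor so that its expected loss is at most $\alpha$ and within $O(1/n)$ of $\alpha$. It requires the loss to be monotone in the tuning parameter, and removing this requirement at no cost has been an open problem. In this article, we solve it with a procedure in three steps: Pre-decision, One-step Sketching, and Thresholding (POST). Like a method for classification with indecisions, POST reduces each hold-out subject to one score and one error mark. It controls the risk in finite samples for all bounded exchangeable losses on any parameter space, and the unused risk budget is exponentially small when the constraint binds. For scalar parameters, we find the exact price of distribution-free validity. At every regular distribution, any valid procedure based on $N$ observations has regret at least $(\kappa\sigma^2+o(1))/N$, for explicit constants $\kappa$ and $\sigma^2$. POST attains this bound whether or not the losses are monotone. Finally, we give a deterministic variant and an application to selective classification.

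**Keywords:** Conformal risk control; Non-monotone loss; Distribution-free inference; Abstention; Optimal regret.

## 1 Introduction

Most deployed predictors have a tuning parameter $\lambda$ that trades usefulness against error. Conformal risk control (CRC; Angelopoulos et al., 2024) chooses it from $n$ hold-out loss curves $L_1(\cdot),\dots,L_n(\cdot)$ with values in $[0,1]$. For monotone curves, its output satisfies
$$
\alpha-\frac{2}{n+1}\le \mathbb E L_{n+1}(\widehat\lambda)\le\alpha .
$$
The upper bound holds under exchangeability. The lower bound holds for i.i.d. curves without fixed discontinuities. This $1/n$ accuracy separates CRC from methods based on confidence bounds, which give up a margin of order $n^{-1/2}$.

Many important losses are not monotone. Examples are the false discovery proportion of a segmentation mask, one minus its F1 score, and the fraction of false claims in a filtered text. For such losses CRC can exceed its target, and Angelopoulos et al. (2024) leave the extension open. Is there a procedure that is valid for *every* bounded loss and keeps the $1/n$ accuracy?

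We answer this question affirmatively, with a procedure whose outline (pre-decide, calibrate, abstain if needed) follows the PSP method of Sun and Xia (2025) for multi-class classification. PSP first commits to a preliminary label. Each hold-out subject then carries only one score and one error indicator, however many classes there are. A scan over these pairs sets a threshold, with abstention as the fallback. We show that a whole loss curve can also be reduced, without bias, to one score and one *signed* error mark. After this reduction, the exchangeability argument no longer needs monotonicity.

### 1.1 Related Works

Angelopoulos et al. (2024) propose two repairs for non-monotone losses. Replacing each curve by its running maximum is valid, but can waste a constant fraction of the budget. Replacing the empirical risk by its running maximum is valid only asymptotically. Learn-then-Test (Angelopoulos et al., 2025) handles arbitrary bounded losses with a high-probability guarantee and a confidence margin.

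Several recent papers study the non-monotone case directly. Angelopoulos (2026) bounds the risk by $\alpha$ plus a stability constant, which for general bounded losses is of order $n^{-1/2}$ up to logarithms. It is smaller for Lipschitz losses with a strong crossing at $\alpha$, but the guarantee then rests on those properties. Prinster et al. (2026) also use smoothness and stability. Aldirawi et al. (2026) obtain an excess risk of order $\sqrt{\log K/n}$ on a grid of $K$ parameters. In related directions, Bai and Jin (2026) control selective risks with $e$-values, and Bai and Ramdas (2026) improve CRC through a closure principle. Online updates (Gibbs and Candès, 2021; Feldman et al., 2023) control a time-averaged loss without monotonicity, using a parameter that keeps moving.

Besides the outline from PSP, we borrow four devices. Our sketch is a single-term estimator of a telescoping sum (Rhee and Glynn, 2015). Our random level plays the role of smoothing in conformal $p$-values (Vovk et al., 2005). The lower bound uses the argument of Chapman and Robbins (1951). The deterministic variant resembles propose-test-release (Dwork and Lei, 2009).

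### 1.2 Contributions

First, we prove finite-sample risk control with no monotonicity, smoothness or stability assumption (Theorem 1). Second, we show that the unused budget is exponentially small, with bounds free of the grid size for losses of bounded variation (Theorem 2). Third, we determine the smallest possible regret, including its constant, and show that POST attains it (Theorems 3 and 4). This replaces the $n^{-1/2}$ cost of a margin by the optimal $1/n$. To our knowledge, no procedure valid for all bounded losses was previously shown to reach this order.

POST is randomized, and the sharp constant concerns scalar parameters. Our deterministic variant is valid for all bounded losses too. Under stronger regularity, it leaves $O(\log^2 n/n)$ of the budget unused.

### 1.3 Article Organization

Section 2 states the problem and explains why the usual repairs fall short. Section 3 describes POST, and Section 4 gives its guarantees. Section 5 contains the extensions. All proofs are in the supplement.

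## 2 Problem Formulation

Let $\Lambda$ be a measurable set of decisions. Let $L_1,\dots,L_{n+1}:\Lambda\to[0,1]$ be exchangeable, jointly measurable random functions, of which the first $n$ are observed. We assume a known abstention $\lambda_0$ with $L_i(\lambda_0)=0$; Remark 2 relaxes this. For $\alpha\in(0,1)$, a possibly randomized procedure is *valid* if
$$
\mathbb E L_{n+1}(\widehat\lambda)\le\alpha. \tag{1}
$$
Throughout, $A=(n+1)\alpha$. For i.i.d. curves we write $R(\lambda)=\mathbb E L_1(\lambda)$.

Near equality in (1) is not enough, since it can result from tossing a coin between abstention and a reckless decision. We therefore also measure power through a utility $u:\Lambda\to[0,1]$. For a multiplier $\mu\ge0$, define
$$
u_\mu=\sup_{\lambda}\{u(\lambda)-\mu(R(\lambda)-\alpha)\},\qquad
\Gamma(\lambda)=u_\mu-u(\lambda)+\mu(R(\lambda)-\alpha)\ge0 .
$$
Even an oracle that knows $R$ cannot have expected utility above $u_\mu$ under (1). The regret is
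$$
\mathrm{Reg}(\widehat\lambda):=u_\mu-\mathbb E u(\widehat\lambda)
=\mu\{\alpha-\mathbb E R(\widehat\lambda)\}+\mathbb E\,\Gamma(\widehat\lambda). \tag{2}
$$
Unused budget thus costs utility at first order. The following examples show that both standard repairs pay this cost.

**Example 1 (running maximum).** Let $L(\lambda)=\mathbb I(Y<\lambda\le2Y)$ on $[0,1]$, with $Y$ uniform on $(0,1)$ and $\alpha<1/2$. Then $R(\lambda)=\lambda/2$, while the running maximum has mean $\lambda$. CRC applied to the running maximum uses only half of the budget in the limit.

**Example 2 (margin).** On $\{0,1,2\}$, take the largest decision with empirical risk at most $\alpha-b_n$, where $0\le b_n\le\alpha$. Let $L(0)=0$, $L(1)=\alpha-b_n$ and $L(2)\sim\mathrm{Bernoulli}(\alpha+n^{-1/2})$. The risk is
$$
\alpha-b_n+(b_n+n^{-1/2})\,\mathbb P\Big(n^{-1}\sum_{i\le n}L_i(2)\le\alpha-b_n\Big).
$$
If $\sqrt n\,b_n\to0$ along a subsequence, the probability has a positive limit there by the central limit theorem, and (1) fails. A valid margin is therefore at least of order $n^{-1/2}$.

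## 3 Methodology

POST is summarized in Algorithm 1, and its steps are explained in Sections 3.1–3.3. The variables $U,U',U_1,U_2,\dots$ are uniform on $(0,1)$ and independent of everything else.

---

**Algorithm 1: POST**

**Inputs:** curves $L_1,\dots,L_n$; level $\alpha$; a pre-decision rule; a sketching rule with bound $h>0$.

1. **Pre-decision.** Fix a chain of decisions $\lambda_0,\lambda_1,\dots,\lambda_K$, starting at abstention. Put $\Delta_{ik}=L_i(\lambda_k)-L_i(\lambda_{k-1})$.

2. **One-step sketching.** Independently for each $i$, and by the same rule, draw from $L_i$ an index $J_i\in\{1,\dots,K\}$ and a mark $\xi_i\in[-h,h]$ such that
$$
\mathbb E\{\xi_i\mathbb I(J_i=k)\mid L_i\}=\Delta_{ik},\qquad k=1,\dots,K. \tag{3}
$$
Assign the score $s_i=J_i-U_i$.

3. **Thresholding.** Let $W(t)=\sum_{i\le n}\xi_i\mathbb I(s_i\le t)$ and
$$
T=\min\{t\in[0,K]:W(t)\ge A-Uh\}, \tag{4}
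$$
with $T=K$ if the set is empty.

**Output:** $\widehat\lambda=\lambda_{\lfloor T+U'\rfloor}$.

---

### 3.1 Pre-Decision

The chain may be a fixed grid, or it may be learned by any method from a pilot sample. The only requirement is that $L_1,\dots,L_{n+1}$ remain exchangeable given the chain. This holds when the pilot is split off from an exchangeable sample. Except in Section 4.2.2, we condition on the chain and treat it as fixed.

### 3.2 One-Step Sketching

Let $\ell_i(t)$ be the linear interpolation of $k\mapsto L_i(\lambda_k)$ on $[0,K]$. Condition (3) gives
$$
\mathbb E\{\xi_i\mathbb I(s_i\le t)\mid L_i\}=\ell_i(t),\qquad t\in[0,K]. \tag{5}
$$
Every curve is thus an average of functions with a single step. We use two sketching rules. In both, any remaining probability is assigned to $(J_i,\xi_i)=(1,0)$.

- **Variation sketch.** Suppose $\sum_k|\Delta_{ik}|\le V$ almost surely, and set $h=V$. With probability $|\Delta_{ik}|/V$, take $J_i=k$ and $\xi_i=V\operatorname{sign}(\Delta_{ik})$. The choice $V=K$ is always allowed.

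- **Anchored sketch.** Fix $\varepsilon\in(0,1/2]$ and set $h=K/\varepsilon$. With probability $1-\varepsilon$, take $J_i=1$ and $\xi_i=L_i(\lambda_1)/(1-\varepsilon)$. For each $k\ge2$, with probability $|\Delta_{ik}|/h$, take $J_i=k$ and $\xi_i=h\operatorname{sign}(\Delta_{ik})$.

The first rule needs no pilot sample. The second needs no bound on the variation, and is designed for chains in which $\lambda_1,\dots,\lambda_K$ are close together.

**Remark 1.** Validity does not depend on guessing $V\ge1$ correctly. Set each curve equal to $1$ from the first index at which its accumulated variation exceeds $V-1$. The new curve dominates the old one and has variation at most $V$.

### 3.3 Thresholding

PSP takes the last threshold at which its error estimate is acceptable. Rule (4) instead stops the first time the budget is reached. Whether it has stopped before a given score then does not depend on the mark attached to that score, so the marks may have either sign. This argument needs each subject to contribute only one step. The random level $A-Uh$ compensates for the overshoot at the stopping time.

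## 4 Theoretical Results

### 4.1 Risk Control

**Theorem 1.** *For exchangeable curves, any chain, and any sketching rule satisfying (3), Algorithm 1 achieves $\mathbb E L_{n+1}(\widehat\lambda)\le\alpha$.*

The theorem holds for every $n$, however rough the losses and however poor the pre-decision.

**Remark 2.** CRC assumes only $L_i(\lambda_0)\le\alpha$, and Theorem 1 extends to this case. Subtract $\alpha$ from the losses and from the target, so that $A=0$. Allow an extra index $J_i=0$, with $s_i=0$ and $\xi_i\le0$, which carries the increment $\Delta_{i0}=L_i(\lambda_0)-\alpha$ in (3). The same proof applies.

### 4.2 Power Analysis

In this section the curves are i.i.d., and $r(t)=\mathbb E\ell_1(t)$. Thus $r(T)$ is the risk of the output, averaged over the final rounding.

#### 4.2.1 Non-Asymptotic Tightness

**Theorem 2.** *Run Algorithm 1 with the variation sketch.*

*(a) If $\gamma=\max_kR(\lambda_k)-\alpha>0$, then*
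$$
\alpha-(V+1)\exp\Big(-\frac{n\gamma^2}{2V^2}\Big)\le\mathbb E L_{n+1}(\widehat\lambda)\le\alpha .
$$

*(b) For $\delta\in(0,1)$, let $e_n=V\sqrt{2\log(2/\delta)/n}+(V+1)/n$. With probability at least $1-\delta$, we have $r(t)\le\alpha+e_n$ for all $t\le T$, and either $T=K$ or $r(T)\ge\alpha-e_n$.*

Neither bound involves $K$, so a loss of bounded variation can be calibrated on an arbitrarily fine grid. In Example 1, where $V=2$, POST uses all but an exponentially small part of the budget. Part (b) also shows that a safe pre-decision is left intact: if $\max_kR(\lambda_k)<\alpha-e_n$, then POST returns $\lambda_K$ with probability at least $1-\delta$.

On a general decision space, two pre-decisions suffice, and then $V=2$ automatically.

**Corollary 1.** *Let $K=V=2$. Suppose $R(\lambda_1)\le\alpha-\gamma$ and $R(\lambda_2)\ge\alpha+\gamma$, with $n\gamma\ge4$. Then for every utility and every $\mu\ge0$,*
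$$
\mathrm{Reg}(\widehat\lambda)\le\max\{\Gamma(\lambda_1),\Gamma(\lambda_2)\}+(1+3\mu)e^{-n\gamma^2/8}.
$$

Apart from the exponential term, errors in the pre-decision enter only through $\Gamma$, which is of second order near a smooth optimum.

#### 4.2.2 Power Optimality

Now let $\Lambda=[0,1]$ and $\lambda_0=0$. Suppose that $N$ curves in total are observed from a law $P$. The following conditions are used only to analyze power.

**Condition 1.** There is $\lambda^\star\in(0,1)$ with $R(\lambda^\star)=\alpha$, and $\inf_{\lambda\ge\lambda^\star+\eta}R(\lambda)>\alpha$ for every $\eta>0$. Near $\lambda^\star$, the function $R$ is continuously differentiable with $\rho=R'(\lambda^\star)>0$, and
$$
\mathbb E|L_1(\lambda)-L_1(\lambda')|\le C|\lambda-\lambda'|^\beta\quad\text{for some }C,\beta>0 .
$$

**Condition 2.** For some $\mu,\kappa>0$, the function $\Gamma$ vanishes at $\lambda^\star$, is bounded away from zero outside each neighborhood of $\lambda^\star$, and satisfies $\Gamma(\lambda)=(\kappa+o(1))(R(\lambda)-\alpha)^2$ as $\lambda\to\lambda^\star$.

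Condition 1 allows curves with jumps or infinite variation, and $R$ may cross $\alpha$ many times before $\lambda^\star$. Condition 2 says that the risk–utility curve lies strictly below its tangent at $\lambda^\star$ and has nonzero curvature there. It implies $u_\mu=u(\lambda^\star)$, so (2) is the regret against the oracle. Example 1 with $u(\lambda)=\sqrt\lambda$ satisfies both conditions.

Let $\sigma^2=\operatorname{Var}L_1(\lambda^\star)$. We first derive the limit that no valid procedure can pass.

**Theorem 3.** *Suppose $P$ satisfies Conditions 1 and 2. Let $\widehat\lambda_N$ be any sequence of possibly randomized procedures that are valid for i.i.d. curves from every law with a bounded density with respect to $P$. Then, under $P$,*
$$
\liminf_{N\to\infty}N\,\mathrm{Reg}(\widehat\lambda_N)\ge\kappa\sigma^2 .
$$

This bound holds at each fixed $P$, even for procedures tailored to that $P$.

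To attain it, we tune POST as follows for $N\ge8$. Use $n_0=\lceil N/\log N\rceil$ curves as a pilot, and pass the other $n=N-n_0$ to Algorithm 1. Let $\widehat\lambda^{\rm pre}$ be the largest point of $\{0,1/N,\dots,1\}$ whose pilot empirical risk is at most $\alpha$. Set
$$
w=\frac{\log^2N}{\sqrt N},\qquad K=\lceil\log^3N\rceil,\qquad\varepsilon=\frac1{\log N}. \tag{6}
$$
Space $\lambda_1,\dots,\lambda_K$ equally from $\widehat\lambda^{\rm pre}-w$ to $\widehat\lambda^{\rm pre}+w$, clip them to $[0,1]$, and use the anchored sketch. None of these choices depends on $P$ or $u$.

**Theorem 4.** *This procedure is valid for all exchangeable curves. For i.i.d. curves satisfying Condition 1:*

*(a) $0\le\alpha-\mathbb E R(\widehat\lambda)=O(N^{-a})$ for every $a>0$;*

*(b) $N\,\mathbb E(R(\widehat\lambda)-\alpha)^2\to\sigma^2$;*

*(c) if Condition 2 also holds, $N\,\mathrm{Reg}(\widehat\lambda)\to\kappa\sigma^2$.*

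If $P$ is supported on monotone curves, so are all the laws in Theorem 3. The lower bound then also covers procedures that are valid only for monotone losses, including CRC. Hence, under Conditions 1 and 2, assuming monotonicity cannot improve even the leading constant of the regret.

## 5 Extensions

### 5.1 Deterministic Calibration

Randomization and sample splitting can both be avoided. Like PSP, the following rule either keeps its pre-decision or abstains.

Let $\Lambda=[0,1]$, $\lambda_0=0$ and $S(\lambda)=\sum_{i\le n}L_i(\lambda)$. Let $t(x)$ be the largest point of $\{0,1/n,\dots,1\}$ at which $S\le x$, with $t(x)=0$ for $x<0$. Put $x_n=A-\log^2n$, and let $I$ be the set of grid points in $[t(x_n-1),t(x_n+1)]$. Define
$$
\widehat\lambda^{\rm det}=t(x_n)\,\mathbb I\Big(1+\sum_{i\le n}\max_{\lambda\in I}L_i(\lambda)\le A\Big). \tag{7}
$$

**Theorem 5.** *(a) Rule (7) is valid for all exchangeable curves.*

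*(b) Suppose the curves are i.i.d. and satisfy Condition 1. Suppose also that, on each interval $[\lambda,\lambda']$ in a neighborhood of $\lambda^\star$, the total variation of $L_1$ is at most $V$ and has mean at most $C(\lambda'-\lambda)$. Then $\widehat\lambda^{\rm det}=t(x_n)$ with probability $1-O(n^{-3})$, and*
$$
\mathbb E L_{n+1}(\widehat\lambda^{\rm det})\ge\alpha-O(\log^2n/n).
$$

### 5.2 Selective Classification

Fix a classifier and an uncertainty score. Suppose that $n+1$ exchangeable subjects have almost surely distinct scores $s_i$ and misclassification indicators $E_i$. The loss $(E_i-\alpha)\mathbb I(s_i\le t)$ already has a single step, so no sketching is needed.

For $b>0$, let $T$ be the smallest $t$ with $\sum_{i\le n}(E_i-\alpha)\mathbb I(s_i\le t)\ge b$, and let $T=\infty$ if there is none. A new subject is classified when $s_{n+1}\le T$.

**Corollary 2.** *This rule satisfies*
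$$
\mathbb P(E_{n+1}=1,\ s_{n+1}\le T)\le\alpha\,\mathbb P(s_{n+1}\le T)+\frac{b+1}{n+1}.
$$

The slack is known in advance and involves no stability constant. A larger $b$ protects against stopping at a few early errors. Unlike PSP, the rule needs no batch of test subjects.

## References

Aldirawi, T., Li, Y., and Guo, W. (2026). Conformal risk control under non-monotone losses. arXiv preprint.

Angelopoulos, A. N. (2026). Conformal risk control for non-monotonic losses. arXiv:2602.20151.

Angelopoulos, A. N., Bates, S., Candès, E. J., Jordan, M. I., and Lei, L. (2025). Learn then test: Calibrating predictive algorithms to achieve risk control. *Annals of Applied Statistics*.

Angelopoulos, A. N., Bates, S., Fisch, A., Lei, L., and Schuster, T. (2024). Conformal risk control. *ICLR*.

Bai, T. and Jin, Y. (2026). Conformal selective prediction with general risk control. arXiv:2603.24704.

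Bai, T. and Ramdas, A. (2026). A uniform improvement to conformal risk control via a generalization of e-closure. arXiv:2610.35821.

Chapman, D. G. and Robbins, H. (1951). Minimum variance estimation without regularity assumptions. *Annals of Mathematical Statistics*, 22:581–586.

Dwork, C. and Lei, J. (2009). Differential privacy and robust statistics. *STOC*.

Feldman, S., Ringel, L., Bates, S., and Romano, Y. (2023). Achieving risk control in online learning settings. *Transactions on Machine Learning Research*.

Gibbs, I. and Candès, E. J. (2021). Adaptive conformal inference under distribution shift. *NeurIPS*.

Massart, P. (1990). The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Annals of Probability*, 18:1269–1283.

Prinster, D., et al. (2026). Conformal policy control. arXiv preprint.

Rhee, C.-H. and Glynn, P. W. (2015). Unbiased estimation with square root convergence for SDE models. *Operations Research*, 63:1026–1043.

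Sun, Y. and Xia, Y. (2025). A unified framework for large-scale inference of classification: Error rate control and optimality. arXiv:2504.07321.

Vovk, V., Gammerman, A., and Shafer, G. (2005). *Algorithmic Learning in a Random World*. Springer.

## Supplement: Technical Proofs

We use three standard inequalities. Let $Z$ be a centered sum of $n$ independent variables, each lying in an interval of length $M$.

- **Hoeffding:** $\mathbb P(Z\ge x)\le\exp\{-2x^2/(nM^2)\}$.
- **Bernstein:** $\mathbb P(|Z|\ge x)\le2\exp\{-x^2/(2\operatorname{Var}Z+2Mx/3)\}$.
- **Massart (1990):** the empirical distribution function of $n$ i.i.d. real variables satisfies $\mathbb P(\|F_n-F\|_\infty>x)\le2e^{-2nx^2}$.

### S.1 Proof of Theorem 1

**Lemma S1.** *Let $g$ be a right-continuous step function on $[0,K]$ with finitely many jumps, all at most $h$, and with $g(0)\le A$. Let $f(y)$ be the value of $g$ at the first time that $g\ge y$, or $g(K)$ if there is no such time. Put $\bar f=h^{-1}\int_{A-h}^Af(y)\,dy$.*

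*(a) We have $\bar f\le A$.*

*(b) Suppose $\max g\ge A$. Suppose also that all jumps after some time $t_0$ equal $\pm h$, where either $t_0=0$ or $\max_{[0,t_0]}g<A-h$. Then $\bar f=A$.*

*Proof.* (a) If $g(0)=A$, then $f=A$ on $[A-h,A]$. So let $g(0)<A$. If $g$ never reaches $A$, append jumps of size $h$ after time $K$ until it does. This does not decrease $f$.

Let $v$ be the first value of $g$ that is at least $A$, and let $z$ be the largest earlier value. Then $A-h\le v-h\le z<A$. We have $f(y)\le z$ for $y\le z$, and $f(y)=v$ for $z<y\le A$. Hence
$$
\bar f\le z+\frac{(A-z)(v-z)}{h}\le A .
$$

(b) For $y\in(A-h,A]$, the value $f(y)$ is the smallest point of the lattice $g(t_0)+h\mathbb Z$ that is at least $y$. Over this interval, $y$ averages to $A-h/2$ and $f(y)-y$ averages to $h/2$. ∎

For the analysis, draw a sketch $(s_{n+1},\xi_{n+1})$ from the test curve by the same rule. Let
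$$
W^+(t)=W(t)+\xi_{n+1}\mathbb I(s_{n+1}\le t),
$$
and define $T^+$ by (4) with $W^+$ in place of $W$ and the same $U$.

Given all the curves, the new sketch is independent of $T$. Averaging over $U'$ and using (5) gives
$$
\mathbb E L_{n+1}(\widehat\lambda)=\mathbb E\ell_{n+1}(T)=\mathbb E\{\xi_{n+1}\mathbb I(s_{n+1}\le T)\}.
$$
The event $\{s_{n+1}\le T\}$ says that $W<A-Uh$ on $[0,s_{n+1})$. On that interval $W=W^+$. Therefore
$$
\mathbb I(s_{n+1}\le T)=\mathbb I(s_{n+1}\le T^+). \tag{S1}
$$
The $n+1$ sketches are exchangeable, and $T^+$ is symmetric in them. It follows that
$$
\mathbb E L_{n+1}(\widehat\lambda)=\frac{\mathbb E W^+(T^+)}{n+1}=\frac{\mathbb E\bar f}{n+1},
$$
where $\bar f$ is computed from $g=W^+$, and the last step averages over $U$.

The scores are almost surely distinct, so the jumps of $W^+$ are at most $h$. Also $W^+(0)\le A$. Lemma S1(a) now proves the theorem. ∎

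Since $\bar f\ge-(n+1)h$, the same identity gives
$$
0\le\alpha-\mathbb E L_{n+1}(\widehat\lambda)\le(\alpha+h)\,\mathbb P\big(W^+\text{ fails the hypotheses of Lemma S1(b)}\big). \tag{S2}
$$

### S.2 Proofs of Theorem 2 and Corollary 1

*Theorem 2(a).* All jumps of $W^+$ equal $\pm V$. Lemma S1(b) therefore applies with $t_0=0$ whenever $W^+$ reaches $A$. Choose $k$ with $R(\lambda_k)=\alpha+\gamma$. Then $W^+(k)$ is a sum of $n+1$ i.i.d. variables in $[-V,V]$ with mean $\alpha+\gamma$. By Hoeffding's inequality,
$$
\mathbb P(W^+(k)<A)\le\exp\{-n\gamma^2/(2V^2)\}.
$$
Now apply (S2).

*Theorem 2(b).* Let $X_i$ equal $s_i$, $2K$ or $4K-s_i$ according as $\xi_i$ is $V$, $0$ or $-V$. Let $F_n$ be the empirical distribution function of the $X_i$. For $t\in[0,K]$,
$$
\frac{W(t)}{nV}=F_n(t)-1+F_n\big((4K-t)-\big).
$$
The left side has mean $r(t)/V$. By Massart's inequality, with probability at least $1-\delta$,
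$$
\sup_t|W(t)/n-r(t)|\le V\sqrt{2\log(2/\delta)/n}.
$$
By (4), $W(t)\le A+V$ for $t\le T$, and $W(T)\ge A-V$ if $T<K$. Both claims follow. ∎

*Corollary 1.* By Theorem 2(a), the first term of (2) is at most $3\mu e^{-n\gamma^2/8}$. The output can be $\lambda_0$ only if $T<1$. Since $W$ is nondecreasing on $[0,1]$, this forces $W(1)\ge A-2$.

The variable $W(1)$ is a sum of $n$ i.i.d. terms in $[0,2]$, and $A-2-\mathbb EW(1)\ge n\gamma-2\ge n\gamma/2$. Hoeffding's inequality gives $\mathbb P(T<1)\le e^{-n\gamma^2/8}$. Finally, $u_\mu\le1+\mu\alpha$, so $\Gamma(\lambda_0)\le1$. Substituting in (2) proves the corollary. ∎

### S.3 Proof of Theorem 3

We may assume that $\sigma>0$ and that the lower limit is finite. Pass to a subsequence attaining it. Both terms of (2) are nonnegative, so Condition 2 gives
$$
\alpha-\mathbb E R(\widehat\lambda_N)=O(1/N),\qquad
\mathbb P(|\widehat\lambda_N-\lambda^\star|>\eta)=O(1/N)\quad\text{for each }\eta>0 .
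$$
Fix $\eta>0$ and put
$$
Y_N=\sqrt N\,\{R(\widehat\lambda_N)-\alpha\}\,\mathbb I(|\widehat\lambda_N-\lambda^\star|\le\eta).
$$
The two bounds above imply $\mathbb EY_N\to0$.

Fix $\theta>0$ and let $\phi(L)=(L(\lambda^\star)-\alpha)/\sigma$. For large $N$, define a law $Q$ by $dQ/dP=1+\theta\phi/\sqrt N$. Its risk function is
$$
R(\lambda)+\theta c(\lambda)/\sqrt N,\qquad c(\lambda)=\mathbb E\{\phi(L_1)L_1(\lambda)\}.
$$
The function $c$ is bounded, is continuous at $\lambda^\star$ by Condition 1, and has $c(\lambda^\star)=\sigma$.

Let $D_N$ be the likelihood ratio of the $N$ curves. Since $\phi$ is bounded with mean zero and variance one,
$$
\mathbb ED_N^2=(1+\theta^2/N)^N\le e^{\theta^2},\qquad \mathbb ED_N^4=(1+O(1/N))^N=O(1).
$$
By Hölder's inequality, $\widehat\lambda_N$ leaves any fixed neighborhood of $\lambda^\star$ with $Q$-probability $O(N^{-3/4})$. Validity under $Q$ therefore yields
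$$
0\ge\sqrt N\,\mathbb E_Q\{R(\widehat\lambda_N)-\alpha\}+\theta\,\mathbb E_Qc(\widehat\lambda_N)=\mathbb E_QY_N+\theta\sigma+o(1).
$$
By the Cauchy–Schwarz inequality,
$$
\theta\sigma+o(1)\le\mathbb EY_N-\mathbb E_QY_N=\mathbb E\{Y_N(1-D_N)\}\le\sqrt{\mathbb EY_N^2}\,\sqrt{e^{\theta^2}-1}.
$$
Letting $N\to\infty$ and then $\theta\to0$ gives $\liminf\mathbb EY_N^2\ge\sigma^2$.

By Condition 2, $N\,\mathrm{Reg}(\widehat\lambda_N)\ge N\,\mathbb E\Gamma(\widehat\lambda_N)\ge\kappa_\eta\mathbb EY_N^2$, where $\kappa_\eta\to\kappa$ as $\eta\to0$. This proves the theorem. ∎

### S.4 Proof of Theorem 4

Validity follows from Theorem 1, conditionally on the pilot. Below, $N$ is large, and *negligible* means $O(N^{-a})$ for every $a>0$. By (6), $h=O(\log^4N)$. Also $n/N\to1$.

*Step 1: the pilot.* Let $G$ be the event that the pilot empirical risk is within $\log^{3/2}N/\sqrt N=o(w)$ of $R$ at all $N+1$ grid points. Hoeffding's inequality gives $\mathbb P(G^c)\le2(N+1)e^{-2\log^2N}$, which is negligible. By Condition 1,
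$$
R\ge\alpha+\rho w/4\ \text{ on }[\lambda^\star+w/2,\,1],\qquad
R\le\alpha-\rho w/8\ \text{ on }[\lambda^\star-3w/2,\,\lambda^\star-w/4].
$$
The interval $[\lambda^\star-w/2,\lambda^\star-w/4]$ contains a grid point. Hence $|\widehat\lambda^{\rm pre}-\lambda^\star|\le w/2$ on $G$. On this event, $\lambda_1,\dots,\lambda_K$ lie within $3w/2$ of $\lambda^\star$, and
$$
r(1)\le\alpha-\rho w/8,\qquad r(K)\ge\alpha+\rho w/4. \tag{S3}
$$
We now condition on a pilot in $G$. All bounds are uniform over such pilots.

*Step 2: the anchor.* Put $Z=W(1)-nr(1)$. It is a centered sum of $n$ i.i.d. variables in $[0,2]$. By Condition 1,
$$
\frac{\mathbb EZ^2}{n}=\frac{\mathbb EL_1(\lambda_1)^2}{1-\varepsilon}-R(\lambda_1)^2\longrightarrow\sigma^2. \tag{S4}
$$
By Hoeffding's inequality, $|Z|\le\sqrt N\log N$ except with negligible probability.

*Step 3: the local steps.* For $t\ge1$, write $W(t)-W(1)=B_+(t)-B_-(t)$, where
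$$
B_\pm(t)=h\sum_{i\le n}\mathbb I(1<s_i\le t,\ \xi_i=\pm h).
$$
Each summand of $B_\pm(t)$ lies in $[0,h]$ and has second moment at most
$$
h\sum_{k\ge2}\mathbb E|\Delta_{1k}|\le ChK(2w)^\beta=O(N^{-\beta/3}).
$$
Apply Bernstein's inequality with $x=\sqrt N/\log N$ at every multiple of $1/N$ in $[1,K]$. The exponent grows at least as a positive power of $N$, so the total failure probability is negligible.

The processes $B_\pm$ are nondecreasing, and their means change by at most $n/N\le1$ between neighboring multiples. Hence, outside an event of negligible probability,
$$
|Z|\le\sqrt N\log N,\qquad\sup_{1\le t\le K}|W(t)-nr(t)-Z|\le\frac{2\sqrt N}{\log N}+2. \tag{S5}
$$
Let $H$ be the event that both $G$ and (S5) hold. Then $\mathbb P(H^c)$ is negligible.

*Step 4: conclusion.* Since $nw\sim\sqrt N\log^2N$, (S3) and (S5) imply that, on $H$,
$$
W(1)<A-2h,\qquad W(K)>A+h .
$$
We have $|W^+-W|\le h$. Both processes are nondecreasing on $[0,1]$, and their later jumps equal $\pm h$. Thus $W^+$ satisfies the hypotheses of Lemma S1(b) on $H$, with $t_0=1$. Part (a) follows from (S2).

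On $H$ we also have $T>1$ and $|W(T)-A|\le h$. Since $R$ is Lipschitz near $\lambda^\star$,
$$
|R(\widehat\lambda)-r(T)|=O(w/K)=o(N^{-1/2}).
$$
Evaluating (S5) at $t=T$ gives, uniformly on $H$,
$$
R(\widehat\lambda)-\alpha=-Z/n+o(N^{-1/2}).
$$
Both $R(\widehat\lambda)$ and $Z/n$ are bounded, so $H^c$ contributes negligibly to their second moments. Part (b) follows from (S4).

Finally, $\Gamma$ is bounded, and $|\widehat\lambda-\lambda^\star|\le3w/2$ on $H$. Condition 2 and part (b) give $N\,\mathbb E\Gamma(\widehat\lambda)\to\kappa\sigma^2$. Part (c) follows from (2) and part (a). ∎

### S.5 Proof of Theorem 5

Let $S_i$, $t_i$, $I_i$ and $\widehat\lambda_i$ be the objects of Section 5.1, computed from all $n+1$ curves except $L_i$. By exchangeability,
$$
\mathbb E L_{n+1}(\widehat\lambda^{\rm det})=\frac1{n+1}\,\mathbb E\sum_{i\le n+1}L_i(\widehat\lambda_i). \tag{S6}
$$

(a) If the test in (7) fails for every $i$, the sum in (S6) is zero. Otherwise it passes for some $j$. Since $|S_i-S_j|\le1$,
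$$
t_j(x_n-1)\le t_i(x_n)\le t_j(x_n+1).
$$
So every $\widehat\lambda_i$ lies in $I_j\cup\{0\}$, and
$$
\sum_iL_i(\widehat\lambda_i)\le1+\sum_{i\ne j}\max_{I_j}L_i\le A .
$$

(b) Fix an open interval $\mathcal N$ around $\lambda^\star$ on which $R'\ge\rho/2$ and the variation assumptions hold. Let $\mathrm{TV}(\lambda,\lambda')$ be the sum of the total variations of the sampled curves on $[\lambda,\lambda']$. On a subinterval of $\mathcal N$, the increment and the variation of a single curve are bounded and have second moments $O(\lambda'-\lambda)$.

Bernstein's inequality and a union bound give a constant $C_1$ such that, with probability $1-O(n^{-3})$, all grid points $\lambda<\lambda'$ in $\mathcal N$ satisfy
$$
S(\lambda')-S(\lambda)\ge\frac{\rho n}{4}(\lambda'-\lambda)-C_1\log n,\qquad
\mathrm{TV}(\lambda,\lambda')\le C_1\{n(\lambda'-\lambda)+\log n\}. \tag{S7}
$$
With the same probability, Hoeffding's inequality and Condition 1 place $t(x)$ and the next grid point inside $\mathcal N$ whenever $|x-x_n|\le1$.

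At that next grid point $S$ exceeds $x$. The second bound in (S7) therefore gives $S(t(x))=x+O(\log n)$. The first bound then shows that $I$ has diameter $O(\log n/n)$. Applying the second bound once more,
$$
\sum_i\max_IL_i=x_n+O(\log n),\qquad\sum_i\min_IL_i=x_n+O(\log n). \tag{S8}
$$
Since $A-x_n=\log^2n$, the test in (7) passes for large $n$. This proves the first claim.

The same argument applies to each leave-one-out sample, and to the full sample of $n+1$ curves with the same grid and the same $x_n$. With probability $1-O(n^{-2})$, it applies to all of them at once. Then $\widehat\lambda_i=t_i(x_n)$ for every $i$. Each of these points lies in the window $I$ of the full sample, because the sums differ by at most one. By (S8),
$$
\sum_iL_i(\widehat\lambda_i)\ge A-O(\log^2n).
$$
The losses are nonnegative on the remaining event, so (S6) completes the proof. ∎

### S.6 Proof of Corollary 2

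Put $\xi_i=E_i-\alpha$, and let $T^+$ be the threshold computed from all $n+1$ subjects. Identity (S1) holds for the same reason as before. By exchangeability,
$$
\mathbb E\{\xi_{n+1}\mathbb I(s_{n+1}\le T)\}=\frac1{n+1}\,\mathbb E\sum_{i\le n+1}\xi_i\mathbb I(s_i\le T^+).
$$
The running sum is below $b$ before $T^+$, and its jumps are at most one. The right side is therefore at most $(b+1)/(n+1)$. ∎
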